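\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title[A short proof of sharp convergence for the SSEP]{A short proof of sharp convergence to equilibrium for the SSEP with reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gon\c calves, Jara, Marinho and Menezes on the Gaussian profile of convergence for the symmetric simple exclusion process with reservoirs of equal density, started from a profile measure. No log-Sobolev inequality is used. We cut the time interval into two halves. The correlations created in the first half are erased in the second, by Shearer's inequality. Those created in the second half are negligible, because the density is almost flat by then.
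\end{abstract}

\maketitle

\section{Introduction}

Many large Markov chains reach equilibrium abruptly: their distance to stationarity falls from $1$ to $0$ during a time window much shorter than the mixing time. The limiting shape of this fall is called the \emph{cut-off profile}. For the exclusion process on the circle, Lacoin \cite{Lac} showed that the profile is the total variation distance between two shifted Gaussian laws. Chen \cite{Chen} recently extended this to tori of higher dimension. In the presence of reservoirs, the worst-case mixing time was studied by Gantert, Nestoridi and Schmid \cite{GNS}. Cut-off was proved by Salez \cite{Sal} for reversible dynamics on general networks, and by Tran \cite{Tran} on the segment with unequal densities.

All these results concern the time scale set by the first eigenvalue of the Laplacian. Gon\c calves, Jara, Marinho and Menezes \cite{GJMM} asked how the answer depends on the initial state. They start the process on the segment from a product measure with a slowly varying density. They find a Gaussian profile, located at a time determined by the first \emph{non-vanishing} Fourier mode of that density. This time can be an arbitrarily small fraction of the worst-case mixing time, so worst-case bounds say nothing about it.

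The only proof of this theorem known to us is the one in \cite{GJMM}. It compares the law $\mu_t^n$ of the process with the product measure $\nu_t^n$ having the same marginals. The derivative of their relative entropy is bounded by Yau's method \cite{Yau,JM}, in terms of a dissipation term and a source term. The source is controlled by a correlation estimate from \cite{LMO}. The dissipation is turned into exponential decay by the main tool of \cite{GJMM}, a log-Sobolev inequality for inhomogeneous product measures. That inequality rests in turn on a comparison of Dirichlet forms, a two-point log-Sobolev inequality and the martingale recursion of Lu and Yau.

Our aim is to show that the dissipation can be discarded, together with everything needed to exploit it. Without it, Yau's method says that the entropy grows at most linearly in time, at a rate bounded by the fourth power of the slope of the density. This is enough if the estimate is used twice. At time $s$, replace $\mu_s^n$ by $\nu_s^n$ and let the process run until time $2s$. The replacement costs an entropy of order $s$. But each occupation variable present at time $s$ survives until time $2s$ with exponentially small probability, so by Shearer's inequality only an exponentially small fraction of that cost remains. Meanwhile, the restarted process begins with an exponentially small slope, so it stays close to a product measure.

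The choice of $\nu_t^n$, and the idea of combining Yau's computation with a two-point estimate, are taken from \cite{GJMM}. We derive both of these estimates from a single identity. Our contraction estimate, Theorem \ref{t:contraction}, is known when the reference measure is the invariant one: Caputo, M\"unch and Salez \cite[Section 3.2]{CMS} obtained it from curvature. We need it for product measures that are not invariant. We deduce it from the relative entropy form of Shearer's inequality \cite{CGFS,MT}, whose classical proof we include. What is new here is the restart at half time, which lets this contraction replace the log-Sobolev inequality. It gives decay in total variation, which is all the theorem requires; we do not recover the entropy decay proved along the way in \cite{GJMM}.

The article is organized as follows. Section \ref{s2} defines the model and states the theorem. Section \ref{s3} deduces it from three estimates, which are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. Appendix \ref{sA} contains two elementary lemmas on the heat equation. Appendix \ref{sB}, which is not part of the proof, discusses the regularity assumed on the initial density.

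\section{Notation and main result}
\label{s2}

Fix $\rho\in(0,1)$. For $n\ge3$ let $\Lambda_n:=\{1,\dots,n-1\}$ and $\Omega_n:=\{0,1\}^{\Lambda_n}$. The symmetric simple exclusion process (SSEP) with reservoirs is the Markov chain $\{\eta_t;\,t\ge0\}$ on $\Omega_n$ with generator
\[
\mf L_nf(\eta):=n^2\sum_{x=1}^{n-2}\big(f(\eta^{x,x+1})-f(\eta)\big)
+n^2\!\!\!\sum_{x\in\{1,n-1\}}\!\!\!\big(\rho(1-\eta(x))+(1-\rho)\eta(x)\big)\big(f(\eta^x)-f(\eta)\big).
\]
Here $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged, and $\eta^x$ is $\eta$ with the value at $x$ flipped. Equivalently, each bond \emph{exchanges} its two values at rate $n^2$, and each of the sites $1$ and $n-1$ is \emph{resampled} from the Bernoulli($\rho$) law at rate $n^2$. We write $P_t:=e^{t\mf L_n}$. The product measure $\bar\nu^n_\rho$ of density $\rho$ is reversible.

A \emph{discrete profile} is a function $v:\{0,\dots,n\}\to(0,1)$ with $v(0)=v(n)=\rho$. We denote by $\nu_v$ the product measure on $\Omega_n$ with $\nu_v(\eta(x)=1)=v(x)$. For any function $v$ on $\{0,\dots,n\}$, put
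\[
\nabla v(x):=n\big(v(x+1)-v(x)\big),\qquad \kappa(v):=\max_{0\le x<n}|\nabla v(x)|,
\]
and let $v_t$ be the solution of the heat equation
\begin{equation}
\label{heat}
\partial_tv_t(x)=\Delta_nv_t(x):=n^2\big(v_t(x+1)+v_t(x-1)-2v_t(x)\big),\qquad x\in\Lambda_n,
\end{equation}
that starts from $v$ and keeps its values at $0$ and $n$ fixed. With the convention $\eta(0)=\eta(n)=\rho$ we have $\mf L_n\eta(x)=\Delta_n\eta(x)$. Hence $\nu_vP_t$ and $\nu_{v_t}$ have the same one-site marginals.

Given $u_0:[0,1]\to(0,1)$ with $u_0(0)=u_0(1)=\rho$, let $u^n_t$ be the solution of \eqref{heat} starting from $u_0^n(x):=u_0(x/n)$. Define
\[
\nu^n_t:=\nu_{u^n_t},\qquad \mu^n_t:=\nu^n_0P_t,\qquad D_n(t;\nu^n_0):=\|\mu^n_t-\bar\nu^n_\rho\|_{\TV}.
\]
Finally, for $\ell\ge1$ and $m\in\bb R$, let
\[
\phi_\ell(x):=\sqrt2\sin(\pi\ell x),\qquad c_\ell(u_0):=\int_0^1(u_0-\rho)\phi_\ell\,dx,\qquad
\mc G(m):=\|\mc N(m,1)-\mc N(0,1)\|_{\TV}.
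\]

\begin{theorem}[\cite{GJMM}]
\label{t:main}
Let $u_0:[0,1]\to(0,1)$ be Lipschitz and non-constant, with $u_0(0)=u_0(1)=\rho$. Let $\ell_0$ be the first index with $c_{\ell_0}(u_0)\ne0$, and set
\[
t^n(b):=\frac{\log n}{2\pi^2\ell_0^2}+\frac{b}{\pi^2\ell_0^2},\qquad
\gamma:=\frac{|c_{\ell_0}(u_0)|}{\sqrt{\rho(1-\rho)}}.
\]
Then, for every $b\in\bb R$,
\[
\lim_{n\to\infty}D_n\big(t^n(b);\nu^n_0\big)=\mc G(\gamma e^{-b}).
\]
\end{theorem}

\begin{remark}
In \cite{GJMM} the profile is called differentiable, and this is taken to include a bound on $|u_0'|$: see the class of profiles fixed before their theorem, and the remark following it. All such profiles are Lipschitz. If unbounded derivatives are allowed, the statement remains true for $\ell_0=1$ and becomes false for each $\ell_0\ge2$. Both facts are proved in Appendix \ref{sB}.
\end{remark}

\section{Proof of Theorem \ref{t:main}}
\label{s3}

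Let $H(\mu\,|\,\nu):=\sum_\eta\mu(\eta)\log\frac{\mu(\eta)}{\nu(\eta)}$ be the relative entropy. We use only its textbook properties \cite{CT}: it satisfies the chain rule, it is jointly convex, it does not increase when the same map is applied to both measures, and it satisfies Pinsker's inequality $2\|\mu-\nu\|_{\TV}^2\le H(\mu\,|\,\nu)$.

Our first estimate says that the dynamics brings any measure closer to any product measure evolving alongside it.

\begin{theorem}
\label{t:contraction}
For every probability measure $\mu$ on $\Omega_n$, every discrete profile $v$ and every $t\ge1$,
\[
H(\mu P_t\,|\,\nu_vP_t)\le5e^{-4t}\,H(\mu\,|\,\nu_v).
\]
\end{theorem}

The second limits the speed at which a product measure becomes correlated.

\begin{theorem}
\label{t:growth}
For every discrete profile $v$ with values in $[\eps,1-\eps]$ and every $t\ge0$,
\[
H(\nu_vP_t\,|\,\nu_{v_t})\le\eps^{-2}\kappa(v)^4\,t.
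\]
\end{theorem}

The third involves only product measures.

\begin{theorem}
\label{t:product}
In the setting of Theorem \ref{t:main}, $\|\nu^n_{t^n(b)}-\bar\nu^n_\rho\|_{\TV}\to\mc G(\gamma e^{-b})$ as $n\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $K$ be the Lipschitz constant of $u_0$, choose $\eps>0$ with $\eps\le u_0\le1-\eps$, and let $s\ge1$. We compare both $\mu^n_{2s}$ and $\nu^n_{2s}$ with $\nu^n_sP_s$. By Theorem \ref{t:contraction}, and then Theorem \ref{t:growth} with $v=u^n_0$,
\[
H(\mu^n_{2s}\,|\,\nu^n_sP_s)\le5e^{-4s}H(\mu^n_s\,|\,\nu^n_s)\le5e^{-4s}\eps^{-2}K^4s.
\]
By Lemma \ref{l:heat}, the discrete profile $u^n_s$ has values in $[\eps,1-\eps]$ and $\kappa(u^n_s)\le5e^{-4s}$. Therefore Theorem \ref{t:growth} with $v=u^n_s$ gives
\[
H(\nu^n_sP_s\,|\,\nu^n_{2s})\le\eps^{-2}(5e^{-4s})^4s.
\]
Take $s=t/2$. Pinsker's inequality and the triangle inequality yield
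\[
\big|D_n(t;\nu_0^n)-\|\nu^n_t-\bar\nu^n_\rho\|_{\TV}\big|\le\|\mu^n_t-\nu^n_t\|_{\TV}\le C(\eps,K)\sqrt t\,e^{-t}
\]
for all $n\ge3$ and $t\ge2$. Since $t^n(b)\to\infty$, Theorem \ref{t:product} completes the proof.
\end{proof}

\section{The entropy contraction}
\label{s4}

In this section we prove Theorem \ref{t:contraction}. Write $\nu:=\nu_v$, and let $\mu_S$, $\nu_S$ be the marginals on a set $S\subset\Lambda_n$. For $x\notin B\subset\Lambda_n$, let $h(x\,|\,B)$ be the $\mu$-average of the relative entropy, with respect to Bernoulli($v(x)$), of the conditional law under $\mu$ of $\eta(x)$ given $\eta|_B$. By convexity, $h(x\,|\,B)$ is non-decreasing in $B$. Put $h_x:=h(x\,|\,\{1,\dots,x-1\})\ge0$. Since $\nu$ is a product measure, the chain rule gives
\begin{equation}
\label{shearer}
H(\mu_S\,|\,\nu_S)=\sum_{x\in S}h\big(x\,|\,S\cap\{1,\dots,x-1\}\big)\le\sum_{x\in S}h_x,
\qquad H(\mu\,|\,\nu)=\sum_{x\in\Lambda_n}h_x.
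\end{equation}

Now construct the process from Poisson clocks for the exchanges and the resamplings, and from Bernoulli($\rho$) coins for the resampled values, all independent of $\eta_0$. Place a token on each site at time $0$. Tokens follow the exchanges, and a token is removed when its current site is resampled. Let $S$ be the set of starting sites of the tokens still present at time $t$. Then $\eta_t=\Phi(\eta_0|_S)$, where the set $S$ and the map $\Phi$ depend only on the clocks and the coins. Thus $\mu P_t=\bb E[\mu_S\circ\Phi^{-1}]$ and $\nu P_t=\bb E[\nu_S\circ\Phi^{-1}]$. By joint convexity, monotonicity under maps and \eqref{shearer},
\[
H(\mu P_t\,|\,\nu P_t)\le\bb E\big[H(\mu_S\,|\,\nu_S)\big]\le\sum_{x\in\Lambda_n}\bb P(x\in S)\,h_x\le\max_{x\in\Lambda_n}\bb P(x\in S)\;H(\mu\,|\,\nu).
\]
A single token performs a random walk with generator $\Delta_n$, killed at $0$ and $n$. Hence $\bb P(x\in S)=w_t(x)$, where $w_t$ solves \eqref{heat} starting from the indicator of $\Lambda_n$. By Lemma \ref{l:heat} this is at most $5e^{-4t}$, and Theorem \ref{t:contraction} is proved.

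\section{The relative entropy method}
\label{s5}

In this section we prove Theorem \ref{t:growth}. Fix a discrete profile $v$ and write $\mu_t:=\nu_vP_t$, $\nu_t:=\nu_{v_t}$ and
\[
\omega_x:=\frac{\eta(x)-v_t(x)}{v_t(x)(1-v_t(x))}.
\]
Checking the two possible values of each $\eta(x)$, we see that for every discrete profile $w$,
\begin{equation}
\label{ratio}
\frac{\nu_w}{\nu_t}=\prod_{x\in\Lambda_n}\big(1+(w(x)-v_t(x))\,\omega_x\big).
\end{equation}
We first measure how far $\nu_t$ is from solving the forward equation.

\begin{lemma}
\label{l:identity}
For every $f:\Omega_n\to\bb R$,
\[
\nu_t(\mf L_nf)-(\partial_t\nu_t)(f)=-\sum_{x=1}^{n-2}\big(\nabla v_t(x)\big)^2\,\nu_t(\omega_x\omega_{x+1}f).
\]
\end{lemma}

\begin{proof}
Applied to a product measure, an exchange swaps two of the densities, and a resampling replaces one of them by $\rho$. Let $d_x:=v_t(x+1)-v_t(x)$. By \eqref{ratio}, the signed measure $\nu_t\mf L_n$ has density
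\[
n^2\sum_{x=1}^{n-2}\big[(1+d_x\omega_x)(1-d_x\omega_{x+1})-1\big]-n^2d_0\,\omega_1+n^2d_{n-1}\,\omega_{n-1}
\]
with respect to $\nu_t$. The linear terms add up to $\sum_x\Delta_nv_t(x)\,\omega_x$. By \eqref{ratio} and \eqref{heat}, this is the density of $\partial_t\nu_t$. The quadratic terms give the stated formula.
\end{proof}

Let $C_t(x,y)$ be the covariance of $\eta(x)$ and $\eta(y)$ under $\mu_t$. The next bound is the maximum principle estimate of \cite{LMO}.

\begin{lemma}
\label{l:cov}
For $1\le x<y\le n-1$ and $t\ge0$,
\[
0\le-C_t(x,y)\le\kappa(v)^2g(x,y),\qquad\text{where}\quad g(x,y):=\frac{x(n-y)}{n^2(n-1)}.
\]
In particular, $-C_t(x,x+1)\le\kappa(v)^2/(4n)$.
\end{lemma}

\begin{proof}
Consider the walk on $\{(x,y);\,1\le x<y\le n-1\}$ that makes each nearest-neighbor step at rate $n^2$, except that steps onto the diagonal are suppressed, and that is killed on reaching $x=0$ or $y=n$. Let $A$ be its generator and let $I$ be the indicator of $\{y=x+1\}$.

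The functions $F_{x,y}:=(\eta(x)-\rho)(\eta(y)-\rho)$ satisfy $\mf L_nF_{x,y}=(AF)_{x,y}$. Since $\mu_t$ and $\nu_t$ have the same one-site marginals, $C_t(x,y)=(\mu_t-\nu_t)(F_{x,y})$. By independence, $\nu_t(\omega_z\omega_{z+1}F_{x,y})$ equals $1$ if $(x,y)=(z,z+1)$, and $0$ otherwise. Therefore Lemma \ref{l:identity} gives
\[
\partial_tC_t(x,y)=AC_t(x,y)-\big(\nabla v_t(x)\big)^2I(x,y),\qquad C_0=0.
\]
The function $g$ vanishes for $x=0$ and for $y=n$. It is affine in each variable, so $Ag=0$ when $y>x+1$. When $y=x+1$, we have $Ag=-\frac{(n-y)+x}{n-1}=-1$. Thus $Ag=-I$. Now $e^{sA}$ preserves positivity, and $\kappa(v_s)\le\kappa(v)$ by Lemma \ref{l:heat}. Duhamel's formula then gives
\[
0\le-C_t\le\kappa(v)^2\int_0^te^{sA}I\,ds=\kappa(v)^2\big(g-e^{tA}g\big)\le\kappa(v)^2g.
\]
The last assertion follows from $x(n-1-x)\le(n-1)^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}]
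Let $f_t:=\mu_t/\nu_t$, which is positive because $\nu_v$ has full support. Since $\log a\le a-1$, we have $\mf L_n\log f_t\le(\mf L_nf_t)/f_t$. Together with Lemma \ref{l:identity}, this gives
\begin{align*}
\frac{d}{dt}H(\mu_t\,|\,\nu_t)&=\mu_t(\mf L_n\log f_t)-(\partial_t\nu_t)(f_t)\\
&\le\nu_t(\mf L_nf_t)-(\partial_t\nu_t)(f_t)
=-\sum_{x=1}^{n-2}\big(\nabla v_t(x)\big)^2\mu_t(\omega_x\omega_{x+1}).
\end{align*}
By Lemma \ref{l:heat}, $|\nabla v_t|\le\kappa(v)$ and $v_t(1-v_t)\ge\eps/2$. By Lemma \ref{l:cov}, each of the $n-2$ bonds therefore contributes at most
\[
\kappa(v)^2\cdot\frac{4}{\eps^2}\cdot\frac{\kappa(v)^2}{4n}=\frac{\kappa(v)^4}{\eps^2n}.
\]
Since $\mu_0=\nu_0$, it only remains to integrate in time.
\end{proof}

\section{Total variation distance between product measures}
\label{s6}

In this section we prove Theorem \ref{t:product}. Put $m:=\gamma e^{-b}$, $\sigma:=\sqrt{\rho(1-\rho)}$ and
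\[
\xi_x:=\frac{\eta(x)-\rho}{\sigma},\qquad a_x:=\frac{u^n_{t^n(b)}(x)-\rho}{\sigma}.
\]
Under $\bar\nu^n_\rho$ the variables $\xi_x$ are i.i.d.\ and bounded, with mean $0$ and variance $1$. Lemmas \ref{l:heat} and \ref{l:norm} show that $\max_x|a_x|\to0$ and $\sum_xa_x^2\to m^2$. As in \eqref{ratio}, the density of $\nu^n_{t^n(b)}$ with respect to $\bar\nu^n_\rho$ is $\psi_n=\prod_x(1+a_x\xi_x)$, so
\[
\log\psi_n=\sum_xa_x\xi_x-\frac12\sum_xa_x^2\xi_x^2+\mc O\Big(\sum_x|a_x|^3\Big).
\]
The first sum converges in law to $\mc N(0,m^2)$ by Lindeberg's theorem. The second sum has mean tending to $m^2$ and variance $\mc O(\sum_xa_x^4)\to0$. The error term tends to $0$. Hence $\log\psi_n$ converges in law to $mX-m^2/2$, where $X$ is a standard Gaussian variable. The function $z\mapsto(1-e^z)^+$ is bounded and continuous, so
\[
\|\nu^n_{t^n(b)}-\bar\nu^n_\rho\|_{\TV}=\int(1-\psi_n)^+\,d\bar\nu^n_\rho\longrightarrow\bb E\big[(1-e^{mX-m^2/2})^+\big]=\mc G(m).
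\]

\appendix

\section{Estimates on the discrete heat equation}
\label{sA}

The functions $\phi^n_\ell(x):=\phi_\ell(x/n)$, $1\le\ell\le n-1$, form an orthonormal basis for $\langle f,g\rangle_n:=\frac1n\sum_{x\in\Lambda_n}f(x)g(x)$. They satisfy $\Delta_n\phi_\ell^n=-\lambda^n_\ell\phi^n_\ell$, where $\lambda^n_\ell:=4n^2\sin^2\frac{\pi\ell}{2n}$. These eigenvalues increase with $\ell$ and satisfy $\lambda^n_\ell\ge4\ell^2$. For fixed $\ell$, $\lambda^n_\ell=\pi^2\ell^2+\mc O(n^{-2})$. If $w(0)=w(n)=0$, then
\begin{equation}
\label{fourier}
w_t=\sum_{\ell=1}^{n-1}\langle w,\phi^n_\ell\rangle_n\,e^{-\lambda^n_\ell t}\phi^n_\ell.
\end{equation}
The next lemma applies in particular to $w=v-\rho$, for any discrete profile $v$.

\begin{lemma}
\label{l:heat}
Let $w:\{0,\dots,n\}\to[-1,1]$ vanish at $0$ and $n$. For $t\ge0$ we have $\min w\le w_t\le\max w$ and $\kappa(w_t)\le\kappa(w)$. For $t\ge1$ we have
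\[
\max|w_t|\le\kappa(w_t)\le5e^{-4t}.
\]
\end{lemma}

\begin{proof}
The function $w_t$ evolves by the semigroup of the walk on $\{0,\dots,n\}$ stopped at the endpoints. Taking differences in \eqref{heat}, we see that $\nabla w_t$ evolves by the semigroup of the reflected walk on $\{0,\dots,n-1\}$. Both are Markov semigroups, which gives the first two claims. Since $w_t(0)=0$, we have $\max|w_t|\le\kappa(w_t)$. The coefficients $\langle w,\phi_\ell^n\rangle_n$ are at most $1$ in absolute value, and $\kappa(\phi^n_\ell)\le\sqrt2\pi\ell$. By \eqref{fourier}, $\kappa(w_t)\le\sqrt2\pi\sum_{\ell\ge1}\ell e^{-4\ell^2t}\le5e^{-4t}$ for $t\ge1$.
\end{proof}

\begin{lemma}
\label{l:norm}
In the setting of Theorem \ref{t:main}, $\sum_{x\in\Lambda_n}\big(u^n_{t^n(b)}(x)-\rho\big)^2\to c_{\ell_0}(u_0)^2e^{-2b}$.
\end{lemma}

\begin{proof}
Let $t=t^n(b)$ and $c^n_\ell:=\langle u^n_0-\rho,\phi^n_\ell\rangle_n$. By \eqref{fourier}, the sum equals $n\sum_\ell(c^n_\ell)^2e^{-2\lambda^n_\ell t}$. For fixed $\ell$, the number $c_\ell^n$ is a Riemann sum of a Lipschitz function, so $c^n_\ell=c_\ell(u_0)+\mc O(1/n)$. Hence the terms with $\ell<\ell_0$ contribute $\mc O(1/n)$. The term $\ell=\ell_0$ converges to the stated limit, because $ne^{-2\lambda^n_{\ell_0}t}\to e^{-2b}$. Since $\sum_\ell(c^n_\ell)^2\le1$, the remaining terms contribute at most $ne^{-2\lambda^n_{\ell_0+1}t}=\mc O\big(n^{1-(\ell_0+1)^2/\ell_0^2}\big)$, which tends to $0$.
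\end{proof}

\section{Profiles with unbounded derivative}
\label{sB}

The proof of Theorem \ref{t:main} is now complete. Here we only examine what happens when its Lipschitz hypothesis is dropped.

\begin{proposition}
For $\ell_0=1$, the conclusion of Theorem \ref{t:main} holds with ``continuous'' in place of ``Lipschitz''. For each $\ell_0\ge2$, it fails for some everywhere differentiable profile.
\end{proposition}

\begin{proof}
\emph{The case $\ell_0=1$.} We use the familiar fact that polynomials of degree $k$ relax $k$ times faster than linear ones. The products $\prod_{x\in B}\xi_x$, $B\subset\Lambda_n$, form an orthonormal basis of $L^2(\bar\nu^n_\rho)$. On those with $|B|=k$, the operator $\mf L_n$ acts as the symmetric generator $A_k$ of $k$ exclusion walkers, killed when one of them reaches $0$ or $n$. Let $\Pi(B):=\prod_{x\in B}\phi^n_1(x)>0$. Then
\[
A_k\Pi(B)=-k\lambda^n_1\Pi(B)-\sum_{\{x,x+1\}\subset B}\big(\nabla\phi^n_1(x)\big)^2\,\Pi(B\setminus\{x,x+1\})\le-k\lambda_1^n\Pi(B),
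\]
so $\|e^{tA_k}\|\le e^{-k\lambda^n_1t}$ by the Perron--Frobenius theorem. The density of $\nu_v$ has coefficients $\prod_{x\in B}(v(x)-\rho)/\sigma$ in this basis. If $\max|v-v'|\le\delta$, the coefficients of degree $k$ for $v$ and $v'$ differ by at most $k\delta\sigma^{-k}$. Therefore
\[
4\|\nu_vP_t-\nu_{v'}P_t\|_{\TV}^2\le\delta^2\sum_{k\ge1}\frac{k^2}{k!}\big(\sigma^{-2}ne^{-2\lambda^n_1t}\big)^k.
\]
At $t=t^n(b)$ this is $\mc O(\delta^2)$, uniformly for large $n$. Now apply Theorem \ref{t:main} to piecewise linear interpolations converging uniformly to $u_0$, and use the continuity of $c_1$ and $\mc G$.

\emph{The case $\ell_0\ge2$.} For continuous $f$, let
\[
R_n(f):=\frac1n\sum_{x\in\Lambda_n}(f\phi_1)\big(\tfrac xn\big)-\int_0^1f\phi_1\,dx,
\]
which tends to $0$ as $n\to\infty$. We choose inductively integers $n_k\ge2^{k^2}$ and smooth functions $0\le f_k\le4^{-k}$ supported in $J_k:=(2^{-k-1},2^{-k})$, for $k\ge1$. First take $n_k$ so large that $|R_{n_k}(f_1+\dots+f_{k-1})|\le32^{-k}$. Then take $f_k$ equal to $4^{-k}$ on $J_k\cap n_k^{-1}\bb Z$, and so concentrated near these points that $\int f_k\phi_1\,dx\le32^{-k}$.

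The sum $f:=\sum_kf_k$ is smooth on $(0,1]$ and satisfies $0\le f(x)\le4x^2$, so it is differentiable on $[0,1]$. For large $k$, the set $J_k$ contains at least $2^{-k-2}n_k$ grid points, and $\phi_1\ge2^{-k}$ on it. Since all the $f_j$ are non-negative,
\[
R_{n_k}(f)\ge\tfrac14\,16^{-k}-32^{-k}-\sum_{j\ge k}32^{-j}\ge n_k^{-o(1)}.
\]
For small $\delta>0$, the profile
\[
u_0:=\rho+\delta\Big(f+\phi_{\ell_0}-\sum_{\ell\le\ell_0}\phi_\ell\int_0^1f\phi_\ell\,dx\Big)
\]
is differentiable, has values in $(0,1)$ and equals $\rho$ at the endpoints. Its first non-vanishing mode is $\ell_0$, and $c^n_1=\delta R_n(f)$ for $n>\ell_0$.

Let $W:=\sum_x\phi^n_1(x)(\eta(x)-\rho)$. Along $n=n_k$, its mean under $\mu^n_{t^n(b)}$ is $nc^n_1e^{-\lambda^n_1t^n(b)}\ge n^{7/8-o(1)}$, while its mean under $\bar\nu^n_\rho$ is $0$. Its variance is at most $n$ under both measures, because $\phi^n_1\ge0$ and the covariances are non-positive by Lemma \ref{l:cov}. By Chebyshev's inequality, $D_n(t^n(b);\nu^n_0)\to1$ along this subsequence, whereas $\mc G(\gamma e^{-b})<1$.
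\end{proof}

\begin{thebibliography}{99}

\bibitem{CMS} P.~Caputo, F.~M\"unch and J.~Salez. Entropy and curvature: beyond the Peres--Tetali conjecture. arXiv:2401.17148, 2024.

\bibitem{Chen} J.~P.~Chen. Canonical local equilibrium and cutoff profiles for the symmetric exclusion process on discrete tori. arXiv:2609.10304, 2026.

\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43:23--37, 1986.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas. \emph{Elements of Information Theory}. Wiley, 1991.

\bibitem{GNS} N.~Gantert, E.~Nestoridi and D.~Schmid. Mixing times for the simple exclusion process with open boundaries. \emph{Ann. Appl. Probab.} 33:972--1012, 2023.

\bibitem{GJMM} P.~Gon\c calves, M.~Jara, R.~Marinho and O.~Menezes. Sharp convergence to equilibrium for the SSEP with reservoirs. arXiv:2110.06353, 2021.

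\bibitem{JM} M.~Jara and O.~Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526, 2018.

\bibitem{Lac} H.~Lacoin. The cutoff profile for the simple exclusion process on the circle. \emph{Ann. Probab.} 44:3399--3430, 2016.

\bibitem{LMO} C.~Landim, A.~Milan\'es and S.~Olla. Stationary and nonequilibrium fluctuations in boundary driven exclusion processes. \emph{Markov Process. Related Fields} 14:165--184, 2008.

\bibitem{MT} M.~Madiman and P.~Tetali. Information inequalities for joint distributions, with interpretations and applications. \emph{IEEE Trans. Inform. Theory} 56:2699--2713, 2010.

\bibitem{Sal} J.~Salez. Universality of cutoff for exclusion with reservoirs. arXiv:2201.03463, 2022.

\bibitem{Tran} H.-Q.~Tran. Cutoff for the non reversible SSEP with reservoirs. \emph{Electron. J. Probab.} 28, article no.~152, 2023.

\bibitem{Yau} H.-T.~Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22:63--80, 1991.

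\end{thebibliography}

\end{document}
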